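# A short proof of the Brocchieri–Corrias fast-reaction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brocchieri and Corrias proved that a competition system with fast power-law switching converges to a global solution of a triangular cross-diffusion system. We derive their theorem from one energy inequality and a classical duality argument, with no bootstrap. The proof also removes their restrictions on the exponents, the coefficients and the dimension, and shows that the limit is bounded on bounded time intervals.

## 1. The result

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded open set with $C^2$ boundary. Put $\Omega_T=(0,T)\times\Omega$ and $D_q=\{w\in W^{2,q}(\Omega):\partial_\nu w=0\}$. We consider

$$
\begin{aligned}
\partial_tu_1-d_1\Delta u_1&=f_1+Q/\varepsilon,\\
\partial_tu_2-d_2\Delta u_2&=f_2-Q/\varepsilon,\\
\partial_tv-d_v\Delta v&=f_v,
\end{aligned}\tag{1}
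$$

with $d_1,d_2,d_v>0$, homogeneous Neumann conditions, and nonnegative data $u_1^{\rm in},u_2^{\rm in},v^{\rm in}\in\bigcap_{1<q<\infty}D_q$. The slow reactions are

$$
f_i=\eta_iu_i(1-b_iu_i-e_iv)-\gamma_iu_1u_2,\qquad f_v=\sum_{i=1}^2\eta_i'\,v\,(1-b_iu_i-e_iv),
$$

where $\eta_i,b_i>0$, $\ e_i,\gamma_i,\eta_i'\ge0$ and $\eta_1'e_1+\eta_2'e_2>0$. To define the fast reaction, let

$$
\theta_i(z,v)=A_i+a_iz+c_iv,\qquad X_i(z,v)=\theta_i(z,v)^{\alpha_i}z,
$$

with $\alpha_i>0$ and $A_i,a_i,c_i\ge0$, and set

$$
Q=\frac{X_2(u_2,v)-X_1(u_1,v)}{\Lambda},\qquad \Lambda=\theta_1(u_1,v)^{\alpha_1}+\theta_2(u_2,v)^{\alpha_2}.
$$

Our only further hypothesis is

$$
A_1>0,\qquad\text{and}\qquad A_2>0\ \text{ if }\ \alpha_2<1.\tag{H}
$$

It makes $X_1,X_2,Q$ of class $C^1$ for nonnegative arguments, and it gives $\Lambda\ge A_1^{\alpha_1}$.

This is the system of [BC]. There the indices $1,2$ are called $a,b$, and $(A_i,a_i,c_i,\alpha_i)$ are called $(A,a_{\rm fast},c_{\rm fast},\alpha)$ and $(B,b_{\rm fast},d_{\rm fast},\beta)$.

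For $u,v\ge0$, the continuous function $z\mapsto X_2(z,v)-X_1(u-z,v)$ is strictly increasing on $[0,u]$, nonpositive at $0$ and nonnegative at $u$. Hence the equations

$$
u_1+u_2=u,\qquad Q(u_1,u_2,v)=0\tag{2}
$$

have exactly one nonnegative solution $(u_1^*(u,v),u_2^*(u,v))$.

Write $f=f_1+f_2$ and $u^{\rm in}=u_1^{\rm in}+u_2^{\rm in}$. Let $W^{2,1}_q=W^{1,q}(\Omega_T)\cap L^q(0,T;W^{2,q}(\Omega))$, and let $(u_1^\varepsilon,u_2^\varepsilon,v^\varepsilon)$ be the global solution of (1) (see §2).

**Theorem.** *Assume (H). There are a sequence $\varepsilon\to0$ and nonnegative functions $u,v$ on $(0,\infty)\times\Omega$ such that, with $u_i=u_i^*(u,v)$, the following hold for all $T>0$ and $1<q<\infty$.*

1. *$u,u_1,u_2\in L^2(0,T;H^1(\Omega))\cap L^\infty(\Omega_T)$, and $\partial_tu\in L^2(0,T;H^1(\Omega)')$.*
2. *$v\in W^{2,1}_q\cap L^\infty((0,\infty)\times\Omega)$.*
3. *$(u_1^\varepsilon,u_2^\varepsilon,v^\varepsilon)\to(u_1,u_2,v)$ almost everywhere and in $L^q(\Omega_T)$.*
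4. *For every $w\in C^1([0,T];H^1(\Omega))$ with $w(T)=0$,*
$$
-\iint_{\Omega_T}u\,\partial_tw+\iint_{\Omega_T}\nabla(d_1u_1+d_2u_2)\cdot\nabla w=\int_\Omega u^{\rm in}w(0)+\iint_{\Omega_T}f(u_1,u_2,v)\,w .
$$
*Moreover $\partial_tv-d_v\Delta v=f_v(u_1,u_2,v)$ in $L^q(\Omega_T)$, $\ \partial_\nu v=0$ in the sense of traces, $u(0)=u^{\rm in}$ and $v(0)=v^{\rm in}$.*

### Previous results

The main theorem of Brocchieri and Corrias [BC, Theorem 2.5] assumes (H) and also

$$
0\le\alpha_2-\alpha_1<2(\alpha_1+3),\qquad a_i\le b_i,\qquad c_i\le e_i .
$$

It has $L^p(\Omega_T)\cap L^\infty(0,T;L^{p-1})$ in place of $L^\infty(\Omega_T)$, time integrability $\min(p/2,2)$ for $\partial_tu$, the exponent $q=p$ for $v$, and almost everywhere convergence. If $\alpha_2-\alpha_1\le2(\alpha_1+1)$, every finite $p>2$ is allowed. Otherwise $p$ is a specific finite exponent, and a further condition is imposed when $N>6$. Our Theorem therefore contains theirs. Their statement permits $a_1=0$ or $a_2=0$, although their estimates contain negative powers of $a_1$ and $a_2$. We cover these cases too.

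I know of no other proof of their theorem. Related limits were obtained in [DT, BCDK]. For the triangular Shigesada–Kawasaki–Teramoto system, whose switching rates depend on $v$ only, Bouton [Bo] proved uniform $L^q$ bounds and convergence rates for $N\le4$. His proof builds on Hölder and interpolation estimates of Bouton, Desvillettes and Dietert [BDD1].

### What is new

The proof in [BC, §§3–6] uses the energy densities $\sum_i\int_0^{u_i}X_i^{p-1}dz$, which descend from [DT, BCDK]. These control $u_1$ and $u_2$ in different Lebesgue spaces, and the derivatives of $v$ are estimated through the weaker one. That proof analyses the Hessian in seven ranges of $p$, establishes separate estimates at two critical exponents and for $p\ge2$, and then bootstraps.

We keep the form of the energy and make three changes.

* By duality, either one of $u_1,u_2$ controls their sum in $L^q$. We may therefore use the better exponent, and the estimate closes in one step. Likewise, a gradient bound for $u_1$ alone suffices.
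* We replace $X_i$ by $1+X_i$. One inequality then controls the densities, the gradient and $Q$ together.
* We never integrate the term containing $\partial_tv$ by parts, so only first derivatives of $X_i$ occur.

Sections 2–4 are a complete proof when $(a_1,a_2)\ne(0,0)$. The case $a_1=a_2=0$ needs one more short lemma, proved in §5. No result of [BC] is used. Their conditional uniqueness and rate theorems are separate results and are not treated here.

## 2. Preliminaries

Fix $T>0$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega_T)$, $\int$ for $\int_\Omega$, and $\iint$ for $\iint_{\Omega_T}$. Positive constants $C,\kappa$ may depend on $T$, the data and the exponents, but never on $\varepsilon$. Except in §4, we drop the superscript $\varepsilon$ and put $u=u_1+u_2$.

We use maximal regularity for the heat equation [DHP]. For $d>0$, $1<q<\infty$, $g\in L^q(\Omega_T)$ and $z_0\in D_q$, the Neumann problem $\partial_tz-d\Delta z=g$, $z(0)=z_0$ has a unique solution in $W^{2,1}_q$, and

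$$
\|z\|_{W^{2,1}_q}\le C\big(\|g\|_q+\|z_0\|_{W^{2,q}(\Omega)}\big).\tag{MR}
$$

**The problem for fixed $\varepsilon$.** The right-hand sides of (1) are locally Lipschitz on $[0,\infty)^3$, and each is nonnegative when the corresponding unknown vanishes. Standard semilinear theory [Lu, Ch. 7] gives a unique nonnegative solution of class $C^1_tL^q\cap C_tD_q$ for all $1<q<\infty$. It exists as long as it stays bounded.

The maximum principle gives

$$
0\le v\le K:=\max\Big\{\sup v^{\rm in},\ \frac{\eta_1'+\eta_2'}{\eta_1'e_1+\eta_2'e_2}\Big\},
$$

and the reactions satisfy

$$
f_i\le C-\kappa(1+u_i)^2,\qquad |f_v|\le C(1+u).\tag{3}
$$

Since $|Q|\le u$, Duhamel's formula and Gronwall's lemma exclude blow-up, so the solution is global. The unknowns and their spatial gradients are continuous on $\overline{\Omega_T}$. This regularity justifies the computations below.

Adding the first two equations gives, for $\{i,j\}=\{1,2\}$,

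$$
\partial_tu-d_i\Delta u=(d_j-d_i)\Delta u_j+f,\qquad f\le C.\tag{4}
$$

Where $v=0$ we have $\nabla v=0$, and there we set $|\nabla v|^2/v=0$.

**Lemma 1.** *For $2\le q<\infty$ and $j\in\{1,2\}$,*

$$
\|1+u\|_q\le C\|1+u_j\|_q,\tag{5}
$$

$$
\|v\|_{W^{2,1}_q}+\big\||\nabla v|^2/v\big\|_q\le C\|1+u\|_q.\tag{6}
$$

*Proof.* For (5) we use the duality argument of Hollis, Martin and Pierre [HMP]. Let $\zeta\ge0$ solve $-\partial_t\zeta-d_i\Delta\zeta=u^{q-1}$, $\zeta(T)=0$, with Neumann conditions. By (MR) with $q'=q/(q-1)$,

$$
\|\zeta\|_{q'}+\|\Delta\zeta\|_{q'}+\|\zeta(0)\|_{L^{q'}(\Omega)}\le C\|u\|_q^{q-1}.
$$

Multiplying (4) by $\zeta$ gives

$$
\|u\|_q^q=\int u^{\rm in}\zeta(0)+\iint\big[(d_j-d_i)u_j\Delta\zeta+f\zeta\big]\le C(1+\|u_j\|_q)\|u\|_q^{q-1},
$$

which proves (5).

The first term in (6) is bounded by (MR) and (3). The second is handled by an inequality of Lions–Villani type [LV]. At a fixed time, let $w=v+\delta$ with $\delta>0$, and let $I=\int|\nabla w|^{2q}w^{-q}$. Since $\partial_\nu w=0$, integration by parts and Hölder's inequality give

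$$
(q-1)I=\int w^{1-q}\operatorname{div}\big(|\nabla w|^{2q-2}\nabla w\big)
\le C\int\Big(\frac{|\nabla w|^2}{w}\Big)^{q-1}|D^2v|
\le CI^{1-1/q}\Big(\int|D^2v|^q\Big)^{1/q}.
$$

Thus $I\le C\int|D^2v|^q$. Let $\delta\to0$ and integrate in time. ∎

## 3. The energy estimate

**Proposition 2.** *For every $q<\infty$, $\quad\|u\|_q+\|\nabla u_1\|_2+\varepsilon^{-1/2}\|Q\|_2\le C$.*

*Proof.* Fix any $k\ge\max(1,1/\alpha_1,1/\alpha_2)$ and put

$$
Y_i(z,v)=\big(1+X_i(z,v)\big)^k,\qquad h_i(z,v)=\int_0^zY_i(y,v)\,dy\ \ge0.
$$

**Step 1: pointwise bounds.** Let $m_i=1+\alpha_i$ if $a_i>0$, and $m_i=1$ if $a_i=0$. Choose $j$ so that $m_j$ is maximal, with $j=1$ in case of a tie, and put $n=km_j$. Let $\sigma=1$ if $a_1=a_2=0$, and $\sigma=0$ otherwise. We claim that for $z\ge0$ and $0\le v\le K$,

$$
Y_i\le C(1+z)^n,\qquad Y_j\ge\kappa(1+z)^n,\qquad \partial_zY_1\ge\kappa(1+z)^{k-1},\tag{7}
$$

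$$
v\,\partial_vY_i\le\alpha_i\,z\,\partial_zY_i,\qquad 0\le\partial_vY_i\le C(1+z)^{n-1+\sigma}.\tag{8}
$$

The bounds (7) follow from $X_i\le C(1+z)^{m_i}$, $\ X_j\ge\kappa z^{m_j}$, $\ X_1\ge A_1^{\alpha_1}z$ and $\partial_zX_1\ge A_1^{\alpha_1}$.

The first bound in (8) follows from

$$
\partial_vX_i=\alpha_ic_i\theta_i^{\alpha_i-1}z,\qquad c_iv\le\theta_i,\qquad \partial_zX_i\ge\theta_i^{\alpha_i}.
$$

For the second, suppose first that $a_i>0$. Then $z\le\theta_i/a_i$, so $\partial_vX_i\le C(1+z)^{m_i-1}$ and $\partial_vY_i\le C(1+z)^{km_i-1}$. If instead $a_i=0$, then $\theta_i^{\alpha_i-1}$ is bounded by (H), so $\partial_vY_i\le C(1+z)^k$. Here $k\le n-1+\sigma$, because $n=k+k\alpha_j\ge k+1$ when $\sigma=0$, and $n=k$ when $\sigma=1$.

**Step 2: the inequality.** Evaluate $X_i,Y_i,h_i$ at $(u_i,v)$. By (1) and one integration by parts,

$$
\begin{aligned}
\frac{d}{dt}\sum_i\int h_i&+\sum_id_i\int\partial_zY_i\,|\nabla u_i|^2+\frac1\varepsilon\int Q\,(Y_2-Y_1)\\
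&=\sum_i\int\big[f_iY_i+\partial_vh_i\,\partial_tv-d_i\,\partial_vY_i\,\nabla u_i\cdot\nabla v\big].
\end{aligned}
$$

The function $x\mapsto(1+x)^k$ has slope at least $1$ on $[0,\infty)$, so

$$
Q\,(Y_2-Y_1)\ge Q\,(X_2-X_1)=\Lambda Q^2\ge A_1^{\alpha_1}Q^2 .
$$

By (3), (7), (8) and Young's inequality, the three terms on the right satisfy

$$
\begin{aligned}
\textstyle\sum_if_iY_i&\le C(1+u)^n-\kappa(1+u_j)^{n+2},\\
|\partial_vh_i\,\partial_tv|&\le C(1+u)^{n+\sigma}|\partial_tv|,\\
|\partial_vY_i\,\nabla u_i\cdot\nabla v|&\le\tfrac12\,\partial_zY_i\,|\nabla u_i|^2+\tfrac{\alpha_i}2\,u_i\,\partial_vY_i\,\frac{|\nabla v|^2}{v},
\end{aligned}
$$

and $u_i\,\partial_vY_i\le C(1+u)^{n+\sigma}$. Integrate in time, noting that the initial energy does not depend on $\varepsilon$. We obtain

$$
E:=\iint\Big[(1+u_1)^{k-1}|\nabla u_1|^2+(1+u_j)^{n+2}+\frac{Q^2}\varepsilon\Big]
\le C\iint(1+u)^{n+\sigma}\Big(1+|\partial_tv|+\frac{|\nabla v|^2}v\Big).
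$$

Now apply Hölder's inequality, then (6), then (5), all with $q=n+1+\sigma$. This gives

$$
E\le C\iint(1+u_j)^{n+1+\sigma}.\tag{9}
$$

**Step 3: conclusion.** If $\sigma=0$, then (9) and Hölder's inequality give $E\le CE^{(n+1)/(n+2)}$. Since $E$ is finite, $E\le C$.

If $\sigma=1$, then $j=1$ and $n=k$. Lemma 3 of §5, applied at each time with $\varphi=(1+u_1)^{(k+1)/2}$, gives for every $\delta>0$

$$
\iint(1+u_1)^{n+2}\le\iint(1+u)\varphi^2\le\delta\,\frac{(k+1)^2}4\,E+(1+C_\delta)\iint(1+u_1)^{n+1}.
$$

For small $\delta$ this turns (9) into the same inequality with $\sigma=0$. So again $E\le C$.

The bound on $E$ controls $\|\nabla u_1\|_2$ and $\varepsilon^{-1/2}\|Q\|_2$. By (5) it also controls $\|u\|_{n+2}$, where $n\ge k$ is as large as we wish. ∎

## 4. Proof of the Theorem

**Compactness.** Multiply (4), with $j=1$, by $u^\varepsilon$:

$$
d_2\|\nabla u^\varepsilon\|_2^2\le\tfrac12\int(u^{\rm in})^2+|d_1-d_2|\,\|\nabla u_1^\varepsilon\|_2\|\nabla u^\varepsilon\|_2+C\|u^\varepsilon\|_1 .
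$$

By Proposition 2, the functions $u^\varepsilon$, $u_1^\varepsilon$ and $u_2^\varepsilon=u^\varepsilon-u_1^\varepsilon$ are therefore bounded in $L^2(0,T;H^1)$ and in every $L^q(\Omega_T)$, $q<\infty$. By (4), $\partial_tu^\varepsilon$ is bounded in $L^2(0,T;(H^1)')$. By (6), $v^\varepsilon$ is bounded in every $W^{2,1}_q$. Finally, $Q\to0$ in $L^2(\Omega_T)$.

The Aubin–Lions lemma and a diagonal argument in $T$ give a sequence $\varepsilon\to0$ along which

$$
u^\varepsilon\to u,\qquad v^\varepsilon\to v,\qquad Q(u_1^\varepsilon,u_2^\varepsilon,v^\varepsilon)\to0\qquad\text{a.e. in }(0,\infty)\times\Omega .
$$

At a point where these three limits hold, $(u_1^\varepsilon,u_2^\varepsilon)$ is bounded and each of its cluster points solves (2). Hence $u_i^\varepsilon\to u_i:=u_i^*(u,v)$ almost everywhere. The $L^q$ bounds upgrade this to assertion 3.

**The limit equations.** All the bounds above pass to the limit. The reaction terms are polynomials, so they converge in every $L^q(\Omega_T)$. The gradients $\nabla u_i^\varepsilon$ converge weakly in $L^2$, and $v^\varepsilon$ converges weakly in $W_q^{2,1}$. We can therefore pass to the limit in the weak form of (4) and in the equation for $v^\varepsilon$. The initial and boundary conditions persist because the trace maps are linear and continuous, hence weakly continuous. This proves everything except the boundedness of $u$.

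**Boundedness.** Differentiate the identity $X_1(u_1,v)=X_2(u_2,v)$ in $x$. This is legitimate because the $X_i$ are $C^1$ and Sobolev functions are absolutely continuous on almost every coordinate line. Using $u_1=u-u_2$, we get

$$
(\partial_zX_1+\partial_zX_2)\,\nabla u_2=\partial_zX_1\,\nabla u+(\partial_vX_1-\partial_vX_2)\,\nabla v .
$$

Here $\partial_zX_1\ge A_1^{\alpha_1}$, $\ \partial_zX_2\ge0$, and $\partial_vX_i$ grows at most polynomially in $u$. Consequently

$$
\nabla(d_1u_1+d_2u_2)=M\nabla u+g,
$$

where $M(t,x)$ is a convex combination of $d_1$ and $d_2$, and $g\in L^q(\Omega_T)$ for all $q<\infty$.

So $u$ solves a scalar uniformly parabolic equation, and Stampacchia's truncation method applies. For $\ell\ge\sup u^{\rm in}$, let $\mu(\ell)$ be the measure of $\{u>\ell\}\cap\Omega_T$. Test the equation with $w=(u-\ell)_+$ and use the embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^\rho(\Omega_T)$, where $\rho=2+4/N$. For every $q<\infty$,

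$$
\|w\|_\rho^2\le C\Big(\sup_{t\le T}\int w^2+\iint|\nabla w|^2\Big)\le C\iint_{\{u>\ell\}}\big(|g|^2+|f|u\big)\le C\mu(\ell)^{1-1/q}.
$$

Choose $q$ so that $\chi=\frac\rho2(1-\frac1q)>1$. Then

$$
\mu(\ell')\le C(\ell'-\ell)^{-\rho}\mu(\ell)^\chi\qquad(\ell'>\ell).
$$

A nonnegative nonincreasing function with this property vanishes for large $\ell$ [KS, Ch. II, Lemma B.1]. Hence $u\in L^\infty(\Omega_T)$. Since $0\le u_i\le u$, the proof is complete. ∎

## 5. The lemma needed when $a_1=a_2=0$

This section uses only (4) and $u_i\ge0$. The idea of gaining a small constant from the continuity of a potential of $u$ comes from [BDD1]; see also [Bo, BDD2]. We give a direct argument that works in every dimension.

Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup. We use the classical parabolic Harnack inequality in the following form. For $L,S\ge1$ there is $H\ge1$ such that

$$
P_sg\le H\,P_{s'}g\quad\text{in }\Omega,\qquad\text{for }g\ge0\text{ and }0<s\le s'\le\min(Ls,S).\tag{10}
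$$

This is Moser's inequality [Mo] at a fixed point $x$, on cylinders of radius comparable to $\sqrt{s'-s}$, iterated a bounded number of times. It holds up to the boundary by flattening and even reflection; see also [GS, Ch. 3].

**Lemma 3.** *For every $\delta>0$ there is $C_\delta$, independent of $\varepsilon$, such that*

$$
\int u(t)\,\varphi^2\le\delta\int|\nabla\varphi|^2+C_\delta\int\varphi^2\qquad\text{for all }t\in[0,T],\ \varphi\in H^1(\Omega).
$$

*Proof.* Let $U=d_1u_1+d_2u_2$, $\ d_-=\min(d_1,d_2)$ and $d_+=2\max(d_1,d_2)$. Then

$$
\partial_tu=\Delta U+f,\qquad f\le C,\qquad d_-u\le U\le\tfrac12d_+u.
$$

Take $H$ from (10) with $L=d_+/d_-$ and $S=1+d_+(T+1)$, and put $\omega=1/(2H)$. Fix $t\in[0,T]$ and $h\in(0,1]$, and define

$$
J(\tau)=\int_{d_-\tau}^{d_+\tau}P_s\big[u(t+h-\tau)\big]\,ds,\qquad h\le\tau\le t+h .
$$

Evaluate $u,U,f$ at time $t+h-\tau$. Using $P_s\Delta U=\partial_sP_sU$ and then (10), we find, pointwise in $\Omega$,

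$$
\begin{aligned}
J'(\tau)&=P_{d_+\tau}(d_+u-U)+P_{d_-\tau}(U-d_-u)-\int_{d_-\tau}^{d_+\tau}P_sf\,ds\\
&\ge\tfrac12d_+P_{d_+\tau}u-C\tau\ \ge\ \frac\omega\tau\,J(\tau)-C\tau .
\end{aligned}
$$

Thus $(\tau^{-\omega}J)'\ge-C$. Since $J(t+h)\le d_+(t+h)\sup u^{\rm in}$, integration over $[h,t+h]$ gives $J(h)\le Ch^\omega$. On the other hand, (10) gives $J(h)\ge H^{-1}(d_+-d_-)\,h\,P_{d_-h}u(t)$. Therefore

$$
P_su(t)\le Cs^{\omega-1}\qquad(0<s\le d_-).
$$

For $0<r\le d_-$, let $V=r^\omega+\int_0^rP_su(t)\,ds$. Then $V\in D_q$ for all $q<\infty$, and

$$
r^\omega\le V\le Cr^\omega,\qquad u(t)=-\Delta V+P_ru(t).
$$

Integrating by parts, as in Picone's identity, we get

$$
\int\frac{u(t)\varphi^2}V=\int\Big(\frac{2\varphi\,\nabla\varphi\cdot\nabla V}V-\frac{\varphi^2|\nabla V|^2}{V^2}\Big)+\int\frac{P_ru(t)}V\,\varphi^2
\le\int|\nabla\varphi|^2+\frac Cr\int\varphi^2 .
$$

Since $V\le Cr^\omega$ with $C$ independent of $r$, the lemma follows by taking $r$ small. ∎

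## References

[BC] E. Brocchieri, L. Corrias, *On a class of triangular cross-diffusion systems and its fast reaction approximation*, arXiv:2503.07156 (2025).

[BCDK] E. Brocchieri, L. Corrias, H. Dietert, Y.-J. Kim, *Evolution of dietary diversity and a starvation driven cross-diffusion system as its singular limit*, J. Math. Biol. 83 (2021), 58.

[BDD1] H. Bouton, L. Desvillettes, H. Dietert, *Global strong solutions for the triangular Shigesada–Kawasaki–Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions*, arXiv:2503.08186; see also arXiv:2507.19512 (2025).

[BDD2] H. Bouton, L. Desvillettes, H. Dietert, *Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry*, arXiv:2605.23709 (2026).

[Bo] H. Bouton, *Improved convergence rates in the fast-reaction approximation of the triangular Shigesada–Kawasaki–Teramoto system*, arXiv:2601.04894 (2026).

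[DHP] R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007), 193–224.

[DT] L. Desvillettes, A. Trescases, *New results for triangular reaction cross diffusion system*, J. Math. Anal. Appl. 430 (2015), 32–59.

[GS] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[HMP] S. L. Hollis, R. H. Martin, M. Pierre, *Global existence and boundedness in reaction-diffusion systems*, SIAM J. Math. Anal. 18 (1987), 744–761.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[LV] P.-L. Lions, C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris Sér. I 321 (1995), 1537–1541.

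[Mo] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134; correction, 20 (1967), 231–236.
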